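\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\per}{\mathrm{per}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
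\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{On the local triviality of periodic Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the \'etale local triviality theorem of To\"en and
Antieau--Gepner does not extend to even periodic ring spectra, even if one
allows for Clifford algebras. For an excellent locally complete intersection
ring $R$, it holds over $R[u^{\pm1}]$ exactly when $R$ is reduced, and we
compute the group of additional Brauer classes when $R$ is complete and local.
Symbolic squares give counterexamples over integral domains.

\paragraph{Mathematics Subject Classification 2020.}
14F22, 13D09, 16E45, 55P43.
\end{abstract}

\section{Introduction}

Let $E$ be an $\mathbb{E}_\infty$-ring. Following \cite{BRS,Toen}, an
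$E$-algebra $A$ is \emph{Azumaya} if it is a compact generator of $\Mod_E$ and
the map $A\otimes_EA^{\op}\to\End_E(A)$ is an equivalence. The Morita classes
of Azumaya algebras form the \emph{Brauer group} $\Br(E)$, and we call $A$
\emph{trivial} if its class is zero. The calculation of Brauer groups by
\'etale cohomology rests on the following result; see \cite{Toen} and
\cite[Theorem~5.11]{AG}.

\begin{theorem}[To\"en, Antieau--Gepner]\label{thm:connective}
If $E$ is connective, then every Azumaya $E$-algebra becomes trivial on an
\'etale cover of $\Spec\pi_0E$.
\end{theorem}

Suppose instead that $E$ is even periodic. Then the statement needs a
correction that goes back to Wall. If $2$ is invertible, one can adjoin to $E$
a square root of a unit of degree two. The result is a Clifford algebra $\Cl$,
which is Azumaya and is not split by any \'etale cover; see
\cite[Section~7.1]{GL}.

\begin{definition}
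An Azumaya algebra over an even periodic $\mathbb{E}_\infty$-ring $E$ is
\emph{standard} at a point of $\Spec\pi_0E$ if, on some \'etale neighborhood
of that point, it is trivial or Morita equivalent to $\Cl$. It is
\emph{locally standard} if it is standard at every point.
\end{definition}

The problem of extending Theorem~\ref{thm:connective} is thus to decide when
all Azumaya $E$-algebras are locally standard. Gepner and Lawson \cite{GL}
show that those with projective homotopy groups are classified by the
Brauer--Wall group of $\pi_0E$. Antieau, Meier, and Stojanoska raise the
problem for even periodic rings with regular noetherian $\pi_0$
\cite[Question~1.5 and the paragraph following it]{AMS}. Hopkins and Lurie
\cite{HL} find many new classes in the $K(n)$-local Brauer group of a
Lubin--Tate spectrum, but they work in a completed category, where a torsion
module can be a generator. We know of no earlier example of an Azumaya algebra
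over an even periodic ring which is not locally standard, and of no earlier
positive result when $\pi_0E$ is singular.

In this paper, we study the problem for the rings $R^{\per}=R[u^{\pm1}]$,
where $R$ is an ordinary commutative ring and $|u|=2$. We solve it for
complete intersections, in any characteristic.\footnote{Our positive results
concern the rings $R^{\per}$. We do not treat the question of \cite{AMS} for
ring spectra such as $\KU$ or $\mathrm{TMF}$.}

\begin{theorem}\label{thm:global}
Let $R$ be an excellent ring which is locally a complete intersection. Then
every Azumaya algebra over $R^{\per}$ is locally standard if and only if $R$
is reduced.
\end{theorem}

This is a consequence of an exact calculation. Write $R^+$ for the absolute
weak normalization of $R$. It is the seminormalization of $R_{\mathrm{red}}$
if $R$ is a $\mathbb{Q}$-algebra, and the perfection of $R$ if $R$ is an
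$\mathbb{F}_p$-algebra.

\begin{theorem}\label{thm:local}
Let $Q$ be a complete regular local ring with residue field $k$, let
$I\subset Q$ be generated by a regular sequence $f_1,\dots,f_r$, and put
$R=Q/I$. There is an exact sequence
\[
0\to\Sigma(R)\to\Br(R^{\per})\to\Br(k^{\per})\to0 .
\]
Here $\Sigma(R)$ is the group of pairs $(W,c)\in\sqrt I\times(R^+)^r$ such
that
\begin{equation}\label{eq:critical}
W\otimes1+\sum_jf_j\otimes c_j=0\quad\text{in }
(\fp/\fp^2)\otimes_{Q/\fp}\overline{\kappa(\fp)}
\end{equation}
for every minimal prime $\fp$ of $I$, modulo the pairs $(\sum_jq_jf_j,-q)$
with $q\in Q^r$.
\end{theorem}

The group $\Sigma(R)$ vanishes if $R$ is reduced. If $R$ is artinian, $k$ is
perfect, and $I$ lies in the square of the maximal ideal $\fn$ of $Q$, then
$\Sigma(R)\cong\fn^2/\fn I$ (Corollary~\ref{cor:cases}). For instance,
\[
\Br\bigl((\mathbb{C}[\epsilon]/\epsilon^2)^{\per}\bigr)\cong
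\mathbb{Z}/2\oplus\mathbb{C},
\qquad
\Sigma(\mathbb{Z}/p^n)\cong\mathbb{Z}/p^{n-1}.
\]
In particular, periodic Brauer groups are not invariant under nilpotent
thickenings.

Beyond complete intersections, reducedness is not enough. For a radical ideal
$\fa$ in a ring $Q$, the \emph{symbolic square} $\fa^{(2)}$ consists of the
elements which lie in $\fq^2Q_\fq$ for every minimal prime $\fq$ of $\fa$.
Eisenbud and Mazur \cite{EM} study the containment
$\fa^{(2)}\subseteq\fn\fa$ in a regular local ring $(Q,\fn)$. Every failure of
this containment produces a Brauer class.

\begin{theorem}\label{thm:symbolic}
Let $(Q,\fn)$ be a regular local ring and let $R=Q/I$ be a nonzero quotient.
If $(\sqrt I)^{(2)}\not\subseteq\fn I$, then there is an Azumaya algebra over
$R^{\per}$ which is trivial over every residue field of $R$ but is not locally
standard. This happens for one-dimensional local domains in every positive
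characteristic.
\end{theorem}

The proofs use matrix factorizations. Over a complete local ring, we show that
an Azumaya algebra which is trivial at the closed point is the endomorphism
algebra of a matrix factorization $V$ (Theorem~\ref{thm:structure}). The
algebra is trivial exactly when $V$ is a perfect complex. Over a singular
ring, $\End(V)$ can be perfect although $V$ is not, and for a complete
intersection the discrepancy is measured by the eigenvalues of the Eisenbud
operators of $V$.

Finally, the same phenomenon occurs for familiar rings in topology.

\begin{theorem}\label{thm:KU}
The even periodic ring $\KU^{S^2}$ of $\KU$-cochains on the two-sphere has an
Azumaya algebra which is not standard at any point.
\end{theorem}

\section{Matrix factorizations}\label{sec:mf}

In this section, we give a criterion (Proposition~\ref{prop:perfect}) for a
periodic complex over a complete intersection to be perfect. Throughout, $R$
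is a commutative noetherian ring. We identify $R^{\per}$-modules and
$R^{\per}$-algebras with $\mathbb{Z}/2$-graded complexes and dg algebras over
$R$, up to quasi-isomorphism. All complexes and commutators are
$\mathbb{Z}/2$-graded.

A \emph{matrix factorization} of $w\in R$ is a finitely generated projective
$\mathbb{Z}/2$-graded module $V$ with an odd endomorphism $d$ such that
$d^2=w$ \cite{Eis}. For two factorizations of the same element, $\Hom(V,V')$
is a complex, and its even cohomology is the set of morphisms in a
triangulated category $\MF(R,w)$. Tensor products add the elements $w$, and
duality changes the sign of $w$. If $w$ is a unit, then $\MF(R,w)=0$: a
contraction is given by $d/w$ on the even part and by zero on the odd part.

If $(R,\fm,k)$ is local and $w\in\fm$, then a unit entry of $d$ splits off a
contractible summand of rank two. Thus every object is isomorphic to a
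\emph{minimal} one, for which $d\equiv0$ modulo $\fm$. In particular, $V$ is
contractible if and only if $V\otimes k$ is acyclic. If $R$ is also complete,
then $\MF(R,w)$ is idempotent complete. Indeed, the closed even endomorphisms
of $V$ form a finite $R$-algebra, so idempotents lift to it from its quotient
$\H^0\End(V)$.

\begin{definition}
An object of $\MF(R,0)$ is \emph{perfect} if it lies in the thick subcategory
of $\MF(R,0)$ generated by $R$.
\end{definition}

Recall that a complex $F$ is \emph{K-projective} if $\Hom(F,-)$ preserves
acyclic complexes. The next lemma is standard; see \cite[Section~2]{AMN} for
the corresponding use of regularity over ring spectra.

\begin{lemma}\label{lem:regular}
An object $F\in\MF(R,0)$ is perfect if and only if it is K-projective. If $R$
is regular of finite Krull dimension, then every object of $\MF(R,0)$ is
perfect.
\end{lemma}

\begin{proof}
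Perfect objects are K-projective. If $F$ is K-projective, then it is compact
in the derived category, so it lies in the thick subcategory generated by $R$
there. Since the homotopy category of K-projective complexes is equivalent to
the derived category, $F$ is perfect.

For the second claim, choose a quasi-isomorphism $G\to F$ with $G$ a
K-projective complex of projective modules. Its cone is an acyclic periodic
complex of projectives. The modules of cycles are syzygies of arbitrarily high
order, hence projective, so the cone is contractible.
\end{proof}

A \emph{geometric point} of $R$ is a map $x\colon R\to K$ to an algebraically
closed field. If $w$ is nilpotent and $V\in\MF(R,w)$, then $V\otimes_xK$ is a
complex, and we write $V(x)$ for its cohomology.

\begin{lemma}\label{lem:spectrum}
Let $w$ be nilpotent and let $\alpha$ be a closed even endomorphism of
$V\in\MF(R,w)$. Let $R[\alpha]\subseteq\H^0\End(V)$ be the subalgebra that it
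generates. A geometric point $x\colon R\to K$ extends to $R[\alpha]$ with
$\alpha\mapsto a$ if and only if $a$ is an eigenvalue of $\alpha$ on $V(x)$.
In particular, $\alpha$ is nilpotent in $\MF(R,w)$ if and only if it is
nilpotent on every $V(x)$.
\end{lemma}

\begin{proof}
An eigenvector in $V(x)$ gives the required extension. Suppose that $a$ is
not an eigenvalue. Let $\fq$ be the kernel of $(x,a)\colon R[t]\to K$ and put
$\fp=\fq\cap R$. Regard $X=\End(V)$ as a complex of finitely generated
$R[t]$-modules, where $t$ acts by composition with $\alpha$. The cohomology of
$X\otimes_R\kappa(\fp)$ is killed by the characteristic polynomial of $\alpha$
on $V(x)$, which does not vanish at $a$. Hence $X_\fq/\fp X_\fq$ is acyclic.

Since $X_\fq$ is flat over $R_\fp$, each $X_\fq/\fp^nX_\fq$ is acyclic. Thus
every cycle of $X_\fq$ lies in $dX_\fq+\fp^nX_\fq$ for all $n$, and it is a
boundary by the Krull intersection theorem. It follows that
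$R[\alpha]_\fq=0$, so $(x,a)$ does not factor through $R[\alpha]$. For the
last claim, note that an element of $R[\alpha]$ is nilpotent if and only if it
vanishes at every geometric point.
\end{proof}

We will use the operators of \cite[Section~1]{Eis} in the following form.

\begin{construction}\label{con:operators}
Let $R=Q/I$ with $Q$ noetherian and local, and fix a lift $W\in Q$ of
$w\in R$. Given $V\in\MF(R,w)$, choose a free $Q$-module $\tilde V$ and an odd
endomorphism $\tilde d$ lifting $(V,d)$. The endomorphism $\tilde d^2-W$ has
entries in $I$ and commutes with $\tilde d$. It therefore induces a closed
even map
\[
h_V\colon V\to V\otimes_RI/I^2 .
\]
For an ideal $\fb\subseteq R$ and a linear map $\lambda\colon I/I^2\to R/\fb$,
we obtain an endomorphism $\lambda(h_V)$ of $V/\fb V$. If $I$ is generated by
a regular sequence $f_1,\dots,f_r$, then $I/I^2$ is free and the components of
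$h_V$ are endomorphisms $h_1,\dots,h_r$ of $V$, the \emph{Eisenbud operators}.
They are obtained by writing $\tilde d^2=W+\sum_jf_j\tilde h_j$ and reducing
modulo $I$.

Replacing $W$ by $W+\sum_jq_jf_j$ replaces $h_j$ by $h_j-q_j$. With the
evident lifts, the operators of $V\otimes V'$, of $V^\vee$, and of $\End(V)$
are $h_j\otimes1+1\otimes h_j'$, minus the transpose of $h_j$, and $[h_j,-]$,
respectively.
\end{construction}

\begin{lemma}\label{lem:natural}
For fixed $W$, the map $h_V$ is independent of $\tilde d$ and natural in $V$,
up to homotopy. The objects $V$ for which $\lambda(h_V)$ is nilpotent up to
homotopy form a thick subcategory of $\MF(R,w)$. If $W=0$, this subcategory
contains the perfect objects.
\end{lemma}

\begin{proof}
Let $\alpha\colon V\to V'$ be closed and even, with a lift $\tilde\alpha$.
Then $s=\tilde d'\tilde\alpha-\tilde\alpha\tilde d$ has entries in $I$, and
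\[
(\tilde d'^2-W)\tilde\alpha-\tilde\alpha(\tilde d^2-W)
=\tilde d's+s\tilde d .
\]
Reducing modulo $I^2$ gives naturality, and the case $\alpha=\id$ gives
independence of the lift. Nilpotence of $\lambda(h)$ passes to shifts and
retracts. If its $a$th and $b$th powers vanish on the outer terms of a
triangle, then its $(a+b)$th power vanishes on the middle term, by naturality.
Finally, $h_R=0$ when $W=0$.
\end{proof}

The following is a periodic analogue of the fact that cohomological operators
detect finite projective dimension over a complete intersection \cite{AB}.

\begin{proposition}\label{prop:perfect}
Let $R=Q/(f_1,\dots,f_r)$, where $Q$ is regular local and $f_1,\dots,f_r$ is a
regular sequence. Take $W=0$. An object $F\in\MF(R,0)$ is perfect if and only
if $h_1,\dots,h_r$ are nilpotent on $F(x)$ for every geometric point $x$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:natural}. We prove that it is
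sufficient by induction on $r$, the case $r=0$ being Lemma~\ref{lem:regular}.
By Lemma~\ref{lem:spectrum}, each $h_j$ is a nilpotent endomorphism of $F$ in
$\MF(R,0)$.

Put $S=Q/(f_1,\dots,f_{r-1})$. Over $S$ we have $\tilde d^2=f_r\tilde h_r$,
and $\tilde h_r$ commutes with $\tilde d$ because $f_r$ is a nonzerodivisor.
Thus the matrix
\[
\begin{pmatrix}\tilde d&f_r\\-\tilde h_r&-\tilde d\end{pmatrix}
\]
makes $(\tilde F\oplus\tilde F[1])\otimes_QS$ into an object
$F'\in\MF(S,0)$. Multiplication by $f_r$ on $F'$ is null-homotopic, via
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and
$F'\otimes_SR$ is a shift of the cone of $h_r$.

We check the hypothesis for $F'$ at a geometric point $x$ of $S$. If
$x(f_r)\neq0$, then $F'(x)=0$. Otherwise $x$ is a point of $R$. A lift of $F'$
to $Q$ is also a lift of $F'\otimes_SR$, so the operators of $F'$ reduce to
the first $r-1$ operators of $F'\otimes_SR$. These are nilpotent by
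Lemma~\ref{lem:natural}. By induction $F'$ is perfect, and hence so is the
cone of $h_r$. Since $h_r$ is nilpotent, $F$ lies in the thick subcategory
generated by this cone.
\end{proof}

We also need factorizations with prescribed support.

\begin{lemma}\label{lem:support}
Let $P$ be a regular local ring, let $\fa\subsetneq P$ be a radical ideal, and
let $W\in\fa^{(2)}$. There is an object $U\in\MF(P,W)$ such that, for each
prime $\fq$ containing $W$, the complex $U\otimes\kappa(\fq)$ has nonzero
cohomology if and only if $\fq\supseteq\fa$.
\end{lemma}

\begin{proof}
If $W=0$, take the Koszul complex on generators of $\fa$. Otherwise, by
\cite[Theorem~6.1]{Eis}, the minimal free resolution of $P/\fa$ over $P/(W)$
is given in high degrees by the reduction of a matrix factorization $U$ of
$W$. The cohomology of $U\otimes\kappa(\fq)$ then consists of the groups
$\mathrm{Tor}_i^{P/(W)}(P/\fa,\kappa(\fq))$ for $i\gg0$. These vanish if
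$\fq\not\supseteq\fa$.

If $\fq$ is a minimal prime of $\fa$, then $(P/\fa)_\fq$ is the residue field
of $P_\fq/(W)$. This ring is not regular, because $0\neq W\in\fq^2P_\fq$, so
the Tor groups are nonzero. Hence $U_\fq$ is not contractible, and neither is
$U_{\fq'}$ for any prime $\fq'\supseteq\fq$.
\end{proof}

\section{Applications to Azumaya algebras}\label{sec:azumaya}

We now attach Azumaya algebras to matrix factorizations and determine when
they are trivial. We then show that, over a complete local ring, every class
which vanishes at the closed point arises in this way.

\begin{definition}
A factorization $V\in\MF(R,w)$ is \emph{admissible} if $w$ is nilpotent,
$V(x)\neq0$ for every geometric point $x$, and the complex $\End(V)$ is
perfect.
\end{definition}

Admissible factorizations are stable under base change, tensor products, and
duals.

\begin{proposition}\label{prop:azumaya}
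Let $V\in\MF(R,w)$ be admissible.
\begin{enumerate}
\item The dg algebra $\End(V)$ is Azumaya over $R^{\per}$ and is trivial over
each residue field of $R$. Its class is additive for tensor products and
changes sign under duality.
\item Suppose that $R$ is complete and local. Then $\End(V)$ is trivial if and
only if $w=0$ and $V$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=\End(V)$. As $A$ is K-projective, tensor products with $A$ and maps out
of $A$ need not be derived. The map $A\otimes A^{\op}\to\End(A)$ is an
isomorphism of complexes, and $A$ is compact. Suppose that
$\Hom(A,M)=A^\vee\otimes M$ is acyclic. Each $A^\vee\otimes\kappa(\fp)$ has
nonzero cohomology, so $M\otimes^{\mathbb{L}}_R\kappa(\fp)$ is acyclic for all
$\fp$. As $R$ is noetherian, $M$ is acyclic by \cite[Lemma~2.12]{Nee}. Thus
$A$ is a generator. The other claims in (1) are clear, as is the ``if''
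direction of (2).

Suppose that $R$ is complete local and that $A$ is trivial. Since $\MF(R,w)$
is idempotent complete, $\Hom(V,-)$ identifies the thick subcategory generated
by $V$ with the category of compact $A$-modules. Hence there is an object $L$
which generates the same thick subcategory as $V$ and for which $R\to\End(L)$
is a quasi-isomorphism. The complex $\End(L)$ lies in the thick subcategory
generated by $\End(V)$, so it is perfect. Therefore $R\to\End(L)$ is a
homotopy equivalence.

Take $L$ to be minimal. Reducing modulo the maximal ideal, we see that $L$ has
rank one. Its differential is odd, hence zero. So $w=0$, the object $L$ is a
shift of $R$, and $V$ is perfect.
\end{proof}

Over a field, everything reduces to graded algebra; compare
\cite[Section~7.1]{GL}. In our notation, $\Cl$ is generated by an odd element
$\xi$ with $\xi^2=1$.

\begin{lemma}\label{lem:field}
Let $k$ be a field. An Azumaya algebra $A$ over $k^{\per}$ is Morita
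equivalent to its cohomology $\H(A)$. If $k$ is separably closed, then $A$ is
either trivial or Morita equivalent to $\Cl$, and the second case requires
$\operatorname{char}k\neq2$. The algebra $\Cl$ is never trivial.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\H(A)$ is Azumaya. Suppose first that $\H(A)$ is
the endomorphism algebra of a graded vector space. An even idempotent of rank
one splits off a summand $N$ of the $A$-module $A$, with $\H\End_A(N)=k$.
Since $A$ is a sum of shifts of $N$, it is trivial. Applying this to
$A\otimes\H(A)^{\op}$ gives the first claim.

By the graded Wedderburn theorem, $\H(A)$ is a graded matrix algebra over a
graded division algebra $D$ with graded center $k$. Let $k$ be separably
closed. If $D_1=0$, then $D=k$. Otherwise $D_1=D_0\xi$, and conjugation by
$\xi$ is an automorphism of order at most two of the center of $D_0$, with
fixed field $k$. So this center is $k$, whence $D_0=k$ and $\xi^2\in k^\times$.
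In characteristic two $\xi$ would lie in the graded center. In any other
characteristic we can rescale so that $\xi^2=1$. Finally, the cohomology of a
trivial algebra has square dimension, while $\Cl$ has dimension two.
\end{proof}

The next theorem is proved by deforming a splitting module and allowing its
differential to acquire a scalar square. The idea that these scalars give
Brauer classes goes back to Hopkins and Lurie \cite{HL}, in whose calculation
the groups $\fm^n/\fm^{n+1}$ appear in a similar way.

\begin{theorem}\label{thm:structure}
Let $(R,\fm,k)$ be a complete noetherian local ring. The map
$\Br(R^{\per})\to\Br(k^{\per})$ is surjective. An Azumaya algebra over
$R^{\per}$ lies in its kernel if and only if it is quasi-isomorphic to
$\End(V)$ for an admissible matrix factorization $V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:field}, a class over $k^{\per}$ is represented by an algebra
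$B$ with zero differential. As $B$ is a projective bimodule over itself, its
Hochschild cohomology vanishes in positive degrees. So $B$ lifts successively
to each $R/\fm^n$, and hence to a finite free graded $R$-algebra. The lift is
Azumaya by Nakayama's lemma. This proves surjectivity.

The algebras $\End(V)$ lie in the kernel by Proposition~\ref{prop:azumaya}.
Conversely, let $A$ lie in the kernel. We may take $A$ to be semifree, so that
it is a tensor algebra on a free graded module and is K-projective as a
complex. Then $A_1=A\otimes_Rk$ is semifree over $k$. There is therefore a
quasi-isomorphism of dg algebras
\[
\rho_1\colon A_1\to\mathcal{E}=\End_k(V_1),
\]
where $V_1$ is a nonzero finite-dimensional graded vector space with zero
differential. Fix a free graded $R$-module $V$ lifting $V_1$. We will
construct compatible elements $w_n\in R/\fm^n$, odd endomorphisms $d_n$ of
$V/\fm^nV$ with $d_n^2=w_n$, and maps of dg algebras
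$\rho_n\colon A\to\End(V/\fm^nV)$. We start from $w_1=0$, $d_1=0$, and
$\rho_1$.

Consider the complex
\[
C^i=\mathcal{E}^i\oplus\Der^{i+1}(A_1,\mathcal{E}),\qquad
D(\phi,\theta)=\bigl(0,\,[\phi,\rho_1(-)]-\theta\circ d\bigr).
\]
Since $A_1$ is semifree, so is the bimodule
$\ker(A_1\otimes A_1\to A_1)$, which corepresents derivations. Thus $C$
computes the Hochschild cohomology of $A_1$ with coefficients in
$\mathcal{E}$. This is the Hochschild cohomology of the matrix algebra
$\mathcal{E}$, so $\H(C)$ is one-dimensional and is spanned by $(\id,0)$.

Suppose that $(w_n,d_n,\rho_n)$ is given, and put $M=\fm^n/\fm^{n+1}$. Choose
lifts $\tilde w$, $\tilde d$, $\tilde\rho$ over $R/\fm^{n+1}$, with
$\tilde\rho$ a map of graded algebras. Set
\[
e=\tilde d^2-\tilde w,\qquad
\delta(a)=[\tilde d,\tilde\rho(a)]-\tilde\rho(da).
\]
Then $e$ is an even element of $M\otimes_k\mathcal{E}$, and $\delta$ is an odd
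derivation $A_1\to M\otimes_k\mathcal{E}$. Because $\tilde d\equiv0$ modulo
$\fm$ and $\fm M=0$, we have
\[
\delta(da)=[\tilde d,\tilde\rho(da)]
=[\tilde d,[\tilde d,\tilde\rho(a)]]=[e,\rho_1(a)] .
\]
So $(e,\delta)$ is a cycle in $M\otimes_kC^0$, and we can write
$(e,\delta)=(\mu\cdot\id,0)+D(\phi,\theta)$ with $\mu\in M$. Put
\[
w_{n+1}=\tilde w+\mu,\qquad d_{n+1}=\tilde d-\phi,\qquad
\rho_{n+1}=\tilde\rho-\theta .
\]
Then $d_{n+1}^2=\tilde d^2=w_{n+1}$, and $\rho_{n+1}$ is a map of algebras
which commutes with the differentials. This completes the induction.

In the limit, we obtain $V\in\MF(R,w)$ and a map of dg algebras
$\rho\colon A\to\End(V)$. The complex $A$ is compact and K-projective, and
$\MF(R,0)$ is idempotent complete, so $A$ is homotopy equivalent to a perfect
object $F\in\MF(R,0)$. The cone of $F\to\End(V)$ is acyclic modulo $\fm$,
hence contractible. Thus $\rho$ is a homotopy equivalence and $\End(V)$ is
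perfect. As $A$ is a generator, $\End(V\otimes\kappa(\fp))$ has nonzero
cohomology for every prime $\fp$. This forces $w\in\fp$ and shows that
$V\otimes\kappa(\fp)$ is not acyclic. So $V$ is admissible.
\end{proof}

We end the section with a test which applies to any quotient of a regular
local ring.

\begin{proposition}\label{prop:test}
Let $(Q,\fn)$ be a regular local ring, let $R=Q/I$ be nonzero, and let
$U\in\MF(Q,W)$. Suppose that $V=U\otimes_QR$ is admissible and that
$W\notin\fn I$. Then $\End(V)$ is not standard at the closed point of
$\Spec R$.
\end{proposition}

\begin{proof}
Suppose that it is. Replace $Q$ by the completion of its strict
henselization; the condition $W\notin\fn I$ persists by faithful flatness.
Now $\End(V)$ is trivial or Morita equivalent to $\Cl$. It is trivial over the
residue field $k$, so it is trivial by Lemma~\ref{lem:field}. By
Proposition~\ref{prop:azumaya}, we have $W\in I$ and $V$ is perfect.

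Choose $\lambda\colon I/I^2\to k$ with $\lambda(W)=1$. We apply
Construction~\ref{con:operators} to $V\in\MF(R,0)$, lifting $0\in R$ to
$0\in Q$ and lifting $V$ to $U$. Then $\lambda(h_V)$ is the identity of
$V\otimes k$. It is nilpotent up to homotopy by Lemma~\ref{lem:natural}, so
$V\otimes k$ is acyclic. This contradicts admissibility.
\end{proof}

\section{The Brauer group of a complete intersection}\label{sec:ci}

In this section, we prove Theorems~\ref{thm:local} and~\ref{thm:global}. Until
the last proof, $Q$ is a complete regular local ring and $R=Q/I$, where $I$ is
generated by a regular sequence $f_1,\dots,f_r$.

Recall from \cite[Tag 0EUK]{Stacks} that $R\to R^+$ is the final object among
ring maps out of $R$ which induce universal homeomorphisms on spectra. The
ring $R^+$ is reduced and integral over $R$. Each geometric point $x$ of $R$
extends uniquely to $R^+$, and an element $c\in R^+$ is determined by its
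values $c(x)$.

\begin{proposition}\label{prop:invariant}
Let $V\in\MF(R,w)$ be admissible and let $W\in Q$ be a lift of $w$.
\begin{enumerate}
\item There are unique elements $c_1,\dots,c_r\in R^+$ such that $c_j(x)$ is
the only eigenvalue of $h_j$ on $V(x)$, for every geometric point $x$.
\item The pair $(W,c)$ satisfies \eqref{eq:critical}, and its class
$\sigma(V)\in\Sigma(R)$ does not depend on $W$.
\item One has $\sigma(V\otimes V')=\sigma(V)+\sigma(V')$ and
$\sigma(V^\vee)=-\sigma(V)$.
\item The algebra $\End(V)$ is trivial if and only if $\sigma(V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\End(V)$ is perfect, $[h_j,-]$ is nilpotent on $\End(V(x))$ by
Proposition~\ref{prop:perfect}. Hence $h_j$ has exactly one eigenvalue on the
nonzero space $V(x)$. By Lemma~\ref{lem:spectrum}, every geometric point of
$R$ extends uniquely to the finite $R$-algebra $R[h_j]$. Thus
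$\Spec R[h_j]\to\Spec R$ is a universal homeomorphism, and we take $c_j$ to be
the image of $h_j$ under $R[h_j]\to R^+$. This proves (1).

We have $W\in\sqrt I$ because $w$ is nilpotent. Let $\fp$ be a minimal prime
of $I$. By Lemma~\ref{lem:natural}, we can compute the eigenvalues at $\fp$
from a minimal model $V'$ of $V_\fp$. A lift $\tilde d$ of its differential
has entries in $\fp Q_\fp$. The equation
$\tilde d^2=W+\sum_jf_j\tilde h_j$ therefore gives
\[
W\otimes\id+\sum_jf_j\otimes h_j=0\quad\text{in }
(\fp/\fp^2)\otimes_{Q/\fp}\End\bigl(V'\otimes\kappa(\fp)\bigr).
\]
By naturality the $h_j$ commute up to homotopy, so they commute on
$V'\otimes\kappa(\fp)$, whose differential is zero. Evaluating on a common
eigenvector over $\overline{\kappa(\fp)}$ gives \eqref{eq:critical}. The rest
of (2), and also (3), follow from the formulas in
Construction~\ref{con:operators}.

Finally, $\sigma(V)=0$ if and only if $w=0$ and $c=0$ for the lift $W=0$. By
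Proposition~\ref{prop:perfect}, this says that $w=0$ and $V$ is perfect. So
(4) follows from Proposition~\ref{prop:azumaya}.
\end{proof}

To realize a given pair $(W,c)$, we pass to the function $W+\sum_jt_jf_j$ in
new variables $t_j$. For $W=0$, this is the device by which Orlov \cite{Orl}
and Burke--Walker \cite{BW} reduce complete intersections to hypersurfaces.

\begin{proposition}\label{prop:realize}
Every element of $\Sigma(R)$ is of the form $\sigma(V)$ for an admissible $V$.
\end{proposition}

\begin{proof}
Let $(W,c)$ represent the element. Let $R'$ be the image of the map
$Q[t_1,\dots,t_r]\to R^+$ given by $t_j\mapsto c_j$. It is a reduced local
ring, finite over $R$, whose geometric points are the pairs $(x,c(x))$. Let
$P$ be the localization of $Q[t]$ at the preimage of the maximal ideal of
$R'$. Then $P$ is regular local and $R'=P/\fa$ for a radical ideal $\fa$. Put
\[
\Omega=W+\sum_jt_jf_j\in P .
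\]
A minimal prime $\fq$ of $\fa$ lies over a minimal prime $\fp$ of $I$. We have
$\Omega\in\fp P_\fq$, and the class of $\Omega$ in
$\fp P_\fq/\fp\fq P_\fq$ is the image of
$W\otimes1+\sum_jf_j\otimes c_j\in\fp\otimes_Q\kappa(\fq)$. This vanishes by
\eqref{eq:critical}. Hence $\Omega\in\fa^{(2)}$. Let $U\in\MF(P,\Omega)$ be as
in Lemma~\ref{lem:support}.

Choose monic polynomials $g_j\in Q[t_j]$ with $g_j(c_j)=0$, and put
$B=P/(g_1,\dots,g_r)$. Since $Q$ is complete, $B$ is a direct factor of
$Q[t]/(g)$, so it is a finite free $Q$-module. Thus $U\otimes_PB$ is a finite
free $Q$-module with an odd endomorphism whose square is $W+\sum_jf_jt_j$. Its
reduction modulo $I$ is a matrix factorization $V$ over $R$ of the nilpotent
element $w=W\bmod I$. The operator $h_j$ of $V$ is multiplication by $t_j$.

Fix a geometric point $x\colon R\to K$. For $a\in K^r$, write $O_a$ for the
local ring of $K[t]$ at $a$. Then
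\[
V\otimes_xK=\bigoplus_a(U\otimes_PO_a)/(g_1,\dots,g_r),
\]
where $a$ runs over the points such that $(x,a)$ is a geometric point of $B$.
The point $a=c(x)$ is one of them. Each $U\otimes_PO_a$ is a finite free
complex over a regular local ring, and $g_1,\dots,g_r$ is a regular sequence
in its maximal ideal. By Nakayama's lemma, the summand indexed by $a$ is
acyclic if and only if $U\otimes_PO_a$ is acyclic. By
Lemma~\ref{lem:regular}, this holds if and only if $U\otimes_PO_a$ is
contractible, that is, if and only if the fiber of $U$ at $(x,a)$ is acyclic.
By the choice of $U$, this happens exactly when $a\neq c(x)$.

It follows that $V(x)\neq0$ and that $c_j(x)$ is the only eigenvalue of $h_j$
on $V(x)$. Hence $[h_j,-]$ is nilpotent on $\End(V(x))$, and $\End(V)$ is
perfect by Proposition~\ref{prop:perfect}. So $V$ is admissible and
$\sigma(V)$ is the class of $(W,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
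By Theorem~\ref{thm:structure}, the map $\Br(R^{\per})\to\Br(k^{\per})$ is
surjective, and its kernel consists of the classes $[\End(V)]$ with $V$
admissible. Applying Proposition~\ref{prop:invariant} to $V\otimes V'^\vee$
shows that $[\End(V)]=[\End(V')]$ if and only if $\sigma(V)=\sigma(V')$. Thus
$\sigma$ defines an injective homomorphism from the kernel to $\Sigma(R)$. It
is surjective by Proposition~\ref{prop:realize}.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $\fn$ be the maximal ideal of $Q$.
\begin{enumerate}
\item If $R$ is reduced, then $\Br(R^{\per})\cong\Br(k^{\per})$.
\item If $R$ is artinian, $k$ is perfect, and $I\subseteq\fn^2$, then
$\Sigma(R)\cong\fn^2/\fn I$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), we have $W\in I$, so we may assume that $W=0$. At each minimal
prime $\fp$ of $I$, the $f_j$ form a basis of $\fp Q_\fp/\fp^2Q_\fp$. By
\eqref{eq:critical}, the $c_j$ vanish at the generic points of the reduced
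ring $R^+$, so $c=0$. In case (2), we have $R^+=k$, and \eqref{eq:critical}
says that $W\in\fn^2$. The isomorphism sends $(W,c)$ to the class of
$W+\sum_j\tilde c_jf_j$, where $\tilde c_j\in Q$ lifts $c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $R$ is reduced. Let $A$ be an Azumaya algebra over $R^{\per}$,
let $\fp$ be a prime, and let $S$ be the completion of a strict henselization
of $R_\fp$. Since $R$ is excellent, $R\to S$ is a regular map
\cite[Tag 07QR]{Stacks}. Hence $S$ is a reduced complete intersection. By
Lemma~\ref{lem:field}, after inverting $2$ and tensoring with $\Cl^{\op}$ if
necessary, we may assume that $A$ is trivial over the residue field of $S$.
By Corollary~\ref{cor:cases}, it is then trivial over $S$.

By Popescu's theorem \cite[Tag 07GC]{Stacks}, $S$ is a filtered colimit of
smooth $R$-algebras $S_i$. Triviality over $S$ is witnessed by a compact
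module $N$ such that $S^{\per}\to\End(N)$ is an equivalence and $A\otimes S$
lies in the thick subcategory generated by $N$. Categories of compact modules
commute with filtered colimits, so $N$ and both of these properties descend to
some $S_i$. The smooth map $\Spec S_i\to\Spec R$ has $\fp$ in its image, so it
has a section over an \'etale neighborhood of $\fp$. On that neighborhood $A$
is trivial.

Now suppose that $R$ is not reduced. Since $R$ is Cohen--Macaulay, there is a
minimal prime $\fp$ for which $R_\fp$ is not a field. The nilradical of $R$
generates $\fp R_\fp$, so there is a nilpotent $z\in R$ whose image does not
lie in $\fp^2R_\fp$. Let $V=R\oplus R[1]$, with differential
$\left(\begin{smallmatrix}0&z\\z&0\end{smallmatrix}\right)$. This
factorization of $z^2$ is defined over a polynomial ring over $\mathbb{Z}$, so
$\End(V)$ is perfect by Lemma~\ref{lem:regular}. As $z$ is nilpotent, $V$ is
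admissible.

Write the artinian ring $R_\fp$ as $Q/I$, with $(Q,\fn)$ regular local and
$I\subseteq\fn^2$. A lift $\tilde z\in\fn$ of $z$ does not lie in $\fn^2$, so
$\tilde z^2\notin\fn^3$ and in particular $\tilde z^2\notin\fn I$. By
Proposition~\ref{prop:test}, the algebra $\End(V)$ is not standard at $\fp$.
\end{proof}

\section{Counterexamples over domains and in topology}\label{sec:examples}

One might expect from Theorem~\ref{thm:global} that nilpotent elements are the
only source of non-standard algebras. We show that this is false for rings
which are not complete intersections, using the following curves from
\cite{EM}. We include the verification.

\begin{example}[Eisenbud--Mazur]\label{ex:EM}
Let $k$ be a perfect field of characteristic $p>0$, and let $I$ be the kernel
of the map $k[x_1,\dots,x_4]\to k[t]$ given by
\[
(x_1,x_2,x_3,x_4)\mapsto
\bigl(t^{p^2},\,t^{p(p+1)},\,t^{p^2+p+1},\,t^{(p+1)^2}\bigr).
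\]
It is a prime ideal, homogeneous for the grading by powers of $t$. Put
\[
W=x_1^{p+1}x_2-x_2^{p+1}-x_1x_3^p+x_4^p .
\]
All four monomials have degree $p(p+1)^2$, so $W\in I$. The nonzero partial
derivatives of $W$ are $x_1^px_2-x_3^p$ and $x_1^{p+1}-x_2^p$, and they also
lie in $I$. Since $k$ is perfect, it follows that $W\in I^{(2)}$.

We claim that, for $0\leq a<p$, the monomial $x_4^a$ is the only one of its
degree. Otherwise, after cancelling a power of $x_4$, we would have
\[
b(p+1)^2=\alpha p^2+\beta p(p+1)+\gamma(p^2+p+1)
\]
with $0<b<p$ and $\alpha,\beta,\gamma\geq0$. Then $\gamma\equiv b$ modulo $p$,
and $\gamma\geq b+p$ would make the right side too large. So $\gamma=b$, which
leaves $bp=\alpha p^2+\beta p(p+1)$. This is impossible, since $0<bp<p^2$.

Hence no element of $I$ involves a monomial $x_4^a$ with $a<p$, and no element
of $(x_1,\dots,x_4)I$ involves the monomial $x_4^p$. Thus $W$ is nonzero in
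$I/(x_1,\dots,x_4)I$, a module which is unchanged by localization at the
origin.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
Choose $W\in(\sqrt I)^{(2)}$ with $W\notin\fn I$, and let $U\in\MF(Q,W)$ be
given by Lemma~\ref{lem:support} for $\fa=\sqrt I$. The complex $\End(U)$ is
perfect by Lemma~\ref{lem:regular}, so $V=U\otimes_QR$ is admissible. By
Propositions~\ref{prop:azumaya} and~\ref{prop:test}, the algebra $\End(V)$ has
the required properties. For the last claim, localize Example~\ref{ex:EM} at
the origin.
\end{proof}

We turn to $\KU^{S^2}$, for which
$\pi_0\KU^{S^2}\cong\mathbb{Z}[\epsilon]/\epsilon^2$. For an
$\mathbb{E}_\infty$-ring $E$, consider the symmetric monoidal
$\infty$-category of local systems of $E$-modules on $S^2$, with unit
$\mathbf{1}$. The global sections functor $\Gamma$ is a symmetric monoidal
equivalence from the thick subcategory generated by $\mathbf{1}$ to the
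compact $E^{S^2}$-modules. A local system with fiber $M$ is specified by its
clutching class $y\in\pi_1\End_E(M)$. This class is the action of the
generator of $E_*(\Omega S^2)=E_*[y]$, and $y^2$ will play the part of the
Eisenbud operator.

\begin{proof}[Proof of Theorem~\ref{thm:KU}]
Let $\beta\in\pi_2\KU$ be the Bott element. Let $\mathcal{V}$ be the local
system with fiber $M=\KU\oplus\Sigma\KU$ and clutching class
$y=\left(\begin{smallmatrix}0&\beta\\1&0\end{smallmatrix}\right)$, so that
$y^2=\beta$. Put $A=\Gamma(\mathcal{V}\otimes\mathcal{V}^\vee)$.

The clutching class of $\mathcal{V}\otimes\mathcal{V}^\vee$ is $[y,-]$. Since
$y^2$ is a central unit, $[y,-]$ makes $\pi_*\End(M)$ into a contractible
periodic complex of finitely generated free abelian groups. This complex is a
sum of two elementary ones, each with a basis $e,e'$ such that $e\mapsto e'$
and $e'\mapsto0$. The local system given by an elementary complex is an
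extension of constant ones, classified by a generator of
$\widetilde{\KU}{}^2(S^2)$. It is therefore a shift of $\mathbf{1}/\epsilon$.

Hence $\mathcal{V}\otimes\mathcal{V}^\vee$ lies in the thick subcategory
generated by $\mathbf{1}$, and $A$ is a sum of two shifts of
$\KU^{S^2}/\epsilon$. As $\epsilon^2=0$, this is a compact generator. The map
$A\otimes A^{\op}\to\End(A)$ is an equivalence, because the corresponding map
of local systems is an equivalence on fibers. So $A$ is Azumaya.

Put $F=\KU\otimes\mathbb{C}$. Every nonzero \'etale $\KU^{S^2}$-algebra maps
to $F^{S^2}$, since this is true on $\pi_0$. It therefore suffices to show
that $A_F=\Gamma(\mathcal{V}_F\otimes\mathcal{V}_F^\vee)$ is neither trivial
nor Morita equivalent to $\Cl$ over $F^{S^2}$. Its restriction to the base
point is trivial, which excludes $\Cl$.

If $A_F$ were trivial, there would be an object $\mathcal{L}$ in the thick
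subcategory generated by $\mathcal{V}_F$ such that
$\mathbf{1}\to\mathcal{L}\otimes\mathcal{L}^\vee$ is an equivalence on global
sections. Both sides lie in the thick subcategory generated by $\mathbf{1}$,
so this map would itself be an equivalence. The fiber of $\mathcal{L}$ would
then have rank one over the graded field $\pi_*F$, and $y$ would act on its
homotopy groups by zero for reasons of parity. But $y^2-\beta$ acts
nilpotently on the homotopy groups of the fiber of every object in the thick
subcategory generated by $\mathcal{V}_F$. As $\beta$ is a unit, this is a
contradiction.
\end{proof}

The last argument shows where connectivity enters in
Theorem~\ref{thm:connective}. Over a connective ring, an operator of positive
degree acts nilpotently on the homology of a perfect module with coefficients
in a residue field, so its only eigenvalue is zero. Over a periodic ring it
can have a nonzero eigenvalue. This eigenvalue cancels in
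$\mathcal{V}\otimes\mathcal{V}^\vee$, but the Brauer class retains it.

\end{document}
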